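\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Q{\mathbb Q}
\def\Ue{U^{\rm ext}}
\def\Kr{\overline{X}}
\def\Sp{\operatorname{Sp}}
\def\sgn{\operatorname{sgn}}
\def\Alt{\operatorname{Alt}}

\begin{document}

\title{The $U$-polynomial and split graphs of degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every graph can be encoded as a split graph whose stable vertices
have degree two. Loebl's conjecture on the $U$-polynomial of chordal
graphs was motivated by the question of whether $U$ distinguishes
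these split graphs. We show that it does not. We give an explicit
pair on $49$ vertices, pairs encoding planar graphs of arbitrarily
large girth, and exponentially large families with a common
$U$-polynomial. The examples also share their extended
$U$-polynomial and their Kromatic symmetric function. In addition, we
show that no other fixed edge gadget makes the $U$-polynomial a
complete invariant.
\end{abstract}

\maketitle

\section{Introduction}
The chromatic symmetric function $X$ of Stanley \cite{St95}, the
$U$-polynomial of Noble and Welsh \cite{NW}, the extended
$U$-polynomial $\Ue$ studied by Merino and Noble \cite{MN} and the
Kromatic symmetric function $\Kr$ of Crew, Pechenik and Spirkl
\cite{CPS} are related as follows:
\begin{equation}\label{eq:four}
\xymatrix{ \Ue \ar[r] & U \ar[r] & X & \Kr \ar[l] }
\end{equation}
An arrow means that the invariant at its tail determines the one at
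its head. The $U$-polynomial carries the same information as
Brylawski's polychromate \cite{Bry} and Stanley's Tutte symmetric
function \cite{St98}; see \cite{NW,Sar}. The function $\Kr$ is a
$K$-theoretic analogue of $X$ which enumerates set-valued colorings.

A graph is {\it split} if its vertices can be partitioned into a
clique and a stable set. Given a graph $G$, let $\Sp(G)$ be the split
graph with clique $V(G)$ and stable set $E(G)$, in which each edge of
$G$ is adjacent to its two endpoints. The graphs $\Sp(G)$ encode the
whole graph isomorphism problem. So if $U$ distinguished them, then
$G \mapsto U_{\Sp(G)}$ would be a complete invariant of graphs.

This class motivated Loebl's conjecture that $U$ distinguishes chordal
graphs; see \cite[Section 2.3]{LS} and \cite[Section 6.1]{ACSZ}.
Kirillov, Nenashev, Shapiro and Vaintrob \cite{KNSV} recently
disproved the conjecture by a computer search, which found chordal
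counterexamples on $11$ vertices and split counterexamples on $14$
vertices. They left the motivating case open: in their computation,
$U$ distinguishes the split graphs with stable vertices of degree two
through $21$ vertices. Pairs of graphs with equal Kromatic symmetric
functions were first found by Pierson and Samanta \cite{PS}.

We settle the remaining case. Write $F \sim F'$ if
$\Ue_F = \Ue_{F'}$ and $\Kr_F = \Kr_{F'}$. Such graphs agree in all
four invariants of (\ref{eq:four}). They also have the same loopy
polynomial, since by \cite{KNSV} that is determined by $\Ue$.

\begin{theorem}\label{thm:main}
There are connected graphs $G$ and $H$, each with $16$ vertices and
$33$ edges, such that $\Sp(G) \sim \Sp(H)$, while the $49$-vertex
graphs $\Sp(G)$ and $\Sp(H)$ are not isomorphic.
\end{theorem}

No computer calculation is used. Section~\ref{sec:inv} recalls the
invariants, and the remaining sections are organized as follows.

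\subsection{Even frames}
In Section~\ref{sec:frames} we consider graphs with $k$ marked
vertices on which the alternating group acts by automorphisms. Up to
isomorphism there are at most two ways of adding a path through the
marked vertices. We express the difference between their partition
functions by determinants, and give conditions under which these
vanish.

The ingredients have well known precedents. Regluing a symmetric piece
of a graph goes back to Tutte's rotors \cite{Tut}; see also
\cite{Bry,BPR}. Pairs of graphs differing by an odd twist are the
basis of the construction of Cai, F\"urer and Immerman \cite{CFI}.
Graphs with a prescribed action on a set of vertices were built by
Bouwer \cite{Bou}. The vanishing of alternating sums in models of
bounded rank is central to \cite{DGLRS}. Our models have unbounded
rank, and the point is that an alternating sum sees only the
off-diagonal entries of the edge weight.

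\subsection{Split graphs}
In Section~\ref{sec:split} we prove Theorem~\ref{thm:main}. We then
show that $G$ and $H$ may be taken planar and of arbitrarily large
girth, and that the classes of $\sim$ can be exponentially large. We
also show that $U$ distinguishes split graphs with stable vertices of
degree $d$ exactly when $d \leq 1$.

\subsection{Edge gadgets}
In Section~\ref{sec:gadgets} the vertex of degree two is replaced by
an arbitrary symmetric gadget. We show that a single pair of graphs
defeats all gadgets up to any given size.

\begin{remark}
Our graphs contain cycles. We do not address Stanley's question of
whether $X$ distinguishes trees, or its analogue for $\Kr$.
\end{remark}

\section{Four graph invariants}\label{sec:inv}
All graphs are finite and simple, and $[N] = \{1,\ldots,N\}$. We write
a permutation $w \in S_k$ as the word $w(1)w(2)\cdots w(k)$.

\subsection{The $U$-polynomial and its extension}
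Let $F$ be a graph. For $A \subset E(F)$, let $c(A)$ be the set of
connected components of $(V(F),A)$. A component $C$ has $v(C)$
vertices and $e(C)$ edges. Define
\[
\Ue_F = \sum_{A \subset E(F)} \ \prod_{C \in c(A)} u_{v(C),e(C)},
\]
where the $u_{a,b}$ are independent variables. The second index is
usually taken to be $e(C)-v(C)+1$, which only renames the variables.
The substitution $u_{a,b} \mapsto z_a (y-1)^{b-a+1}$ gives $U_F$.

We shall work with colorings. For each $N$, put
\[
Z_F(x;y) = \sum_{\kappa: V(F) \to [N]} \ \prod_{v \in V(F)} x_{\kappa(v)}
\prod_{uv \in E(F)} \bigl(1 + y_{\kappa(u)}\,\delta_{\kappa(u),\kappa(v)}\bigr).
\]
The following equivalence is standard (compare \cite{MN}), and we
include the proof of the direction we need.

\begin{lemma}\label{lem:Z}
If $Z_F = Z_{F'}$ for every $N$, then $\Ue_F = \Ue_{F'}$.
\end{lemma}
\begin{proof}
Let $p_{a,b} = \sum_{i=1}^N x_i^a y_i^b$. Expanding the product over
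the edges gives
\begin{equation}\label{eq:FK}
Z_F = \sum_{A \subset E(F)} \ \prod_{C \in c(A)} p_{v(C),e(C)}.
\end{equation}
It suffices to show that the products $p_{a_1,b_1}\cdots p_{a_l,b_l}$
with all $a_i \geq 1$ and $l \leq N$, indexed by multisets of pairs,
are linearly independent. In a nontrivial relation, choose a product
with $l$ maximal. It contains the monomial
$x_1^{a_1}y_1^{b_1}\cdots x_l^{a_l}y_l^{b_l}$, which occurs in no
other product with at most $l$ factors. This is a contradiction.
\end{proof}

\subsection{The Kromatic symmetric function}
A {\it proper set-valued coloring} of $F$ assigns to each vertex a
nonempty finite set of positive integers, so that adjacent vertices
receive disjoint sets. With $x^A = \prod_{i \in A} x_i$, define
\[
\Kr_F = \sum_\kappa \prod_{v \in V(F)} x^{\kappa(v)},
\]
where the sum is over all such colorings. The lowest degree component
of $\Kr_F$ is $X_F$. To prove that $\Kr_F = \Kr_{F'}$ it is enough to
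prove this with the colors restricted to $[N]$, for every $N$.

\subsection{Recovering a graph from its split graph}
\begin{lemma}\label{lem:recover}
Let $G$ and $H$ have at least four vertices. If
$\Sp(G) \cong \Sp(H)$, then $G \cong H$.
\end{lemma}
\begin{proof}
Each vertex of the clique has degree at least three. Hence the stable
vertices of $\Sp(G)$ are exactly the vertices of degree two, and their
neighborhoods are the edges of $G$.
\end{proof}

\section{Even frames}\label{sec:frames}

\begin{definition}
An {\it even frame} of order $k \geq 2$ is a graph $D$ with $k$
pairwise nonadjacent vertices $1,\ldots,k$, called {\it terminals},
such that every even permutation of the terminals extends to an
automorphism of $D$. For $w \in S_k$, let $D_w$ be obtained from $D$
by adding the edges $\{w(i),w(i+1)\}$ for $1 \leq i < k$.
\end{definition}

Let $K$ be a field of characteristic zero, and let $\Omega$ and $V$ be
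finite sets. Fix a symmetric function $M: \Omega \times \Omega \to K$
and a function $W: \Omega^V \to K$ which is invariant under all
permutations of $V$. For a graph $G$ with vertex set $V$, define
\begin{equation}\label{eq:S}
S(G) = \sum_{\kappa \in \Omega^V} W(\kappa)
\prod_{uv \in E(G)} M(\kappa(u),\kappa(v)).
\end{equation}
Isomorphic graphs on $V$ have the same value of $S$. For
$c = (c_1,\ldots,c_k) \in \Omega^k$, put
\[
\Alt_M(c) = \sum_{w \in S_k} \sgn(w) \prod_{i=1}^{k-1}
M(c_{w(i)},c_{w(i+1)}).
\]

\begin{prop}\label{prop:switch}
Let $D$ be an even frame of order $k$ with vertex set $V$. Suppose
that $\Alt_M(\kappa(1),\ldots,\kappa(k)) = 0$ whenever
$W(\kappa) \neq 0$. Then $S(D_w)$ does not depend on $w \in S_k$.
\end{prop}
\begin{proof}
An automorphism of $D$ extending an even permutation $\pi$ is an
isomorphism from $D_w$ to $D_{\pi w}$. Thus $S(D_w)$ takes one value
$S_+$ on the even permutations and one value $S_-$ on the odd ones.
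Now
\begin{align*}
\frac{k!}{2}\,(S_+ - S_-) &= \sum_{w \in S_k} \sgn(w)\, S(D_w) \\
&= \sum_{\kappa} W(\kappa)\, \Alt_M(\kappa(1),\ldots,\kappa(k))
\prod_{uv \in E(D)} M(\kappa(u),\kappa(v)) = 0. \qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:alt}
We have $\Alt_M(c) = 0$ in each of the following cases.
\begin{enumerate}
\item Two of the $c_i$ are equal.
\item $k = 4$, and there are a function $\theta: \Omega \to K$ and a
polynomial $m(s,t)$ of degree at most one in each variable such that
$M(c_i,c_j) = m(\theta(c_i),\theta(c_j))$ for all $i \neq j$.
\item $k > r^2+2$, and there are functions
$\phi_1,\psi_1,\ldots,\phi_r,\psi_r: \Omega \to K$ such that
$M(c_i,c_j) = \sum_{a=1}^r \phi_a(c_i)\psi_a(c_j)$ for all $i \neq j$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $c_i = c_j$ with $i \neq j$, then the terms indexed by $w$ and by
$(i\,j)w$ cancel. This proves (1).

In the other two cases, substitute the formula for $M$ and expand the
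product. This writes $\Alt_M(c)$ as a linear combination of
determinants
\[
\sum_{w \in S_k} \sgn(w) \prod_{i=1}^k f_i(c_{w(i)})
= \det\bigl(f_i(c_j)\bigr)_{i,j=1}^k .
\]
A vertex of a path lies on at most two edges. So in case (2), each of
$f_1,f_2,f_3,f_4$ is one of the three functions $1,\theta,\theta^2$.
In case (3), each of the $k-2$ functions $f_2,\ldots,f_{k-1}$ is one
of the $r^2$ products $\psi_a\phi_b$. In both cases every determinant
has two equal rows.
\end{proof}

\section{Split graphs of degree two}\label{sec:split}

\subsection{Frames of order four}
\begin{theorem}\label{thm:four}
Let $D$ be an even frame of order four. Then
$\Sp(D_w) \sim \Sp(D_{w'})$ for all $w,w' \in S_4$.
\end{theorem}
\begin{proof}
Fix $N$, and let $K = \Q(x_1,\ldots,x_N,y_1,\ldots,y_N)$. Let $G$ be
any graph on $V = V(D)$. Once the clique of $\Sp(G)$ is colored, its
stable vertices can be colored independently of each other.

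It follows that $Z_{\Sp(G)}$ has the form (\ref{eq:S}), with
$\Omega = [N]$ and
\begin{align}
W(\kappa) &= \prod_{v \in V} x_{\kappa(v)}
\prod_{\{u,v\} \subset V,\ u \neq v}
\bigl(1 + y_{\kappa(u)}\,\delta_{\kappa(u),\kappa(v)}\bigr), \label{eq:W1}\\
M(a,b) &= \sum_{i=1}^N x_i\,(1+y_i\delta_{i,a})(1+y_i\delta_{i,b}). \notag
\end{align}
The function $W$ is invariant under permutations of $V$. For
$a \neq b$ we have
\[
M(a,b) = (x_1+\cdots+x_N) + \theta(a) + \theta(b),
\qquad \text{where } \theta(a) = x_a y_a .
\]
By parts (1) and (2) of Lemma~\ref{lem:alt}, $\Alt_M$ vanishes on all
of $\Omega^4$. Proposition~\ref{prop:switch} and Lemma~\ref{lem:Z} now
give the equality of the extended $U$-polynomials.

The restriction of $\Kr_{\Sp(G)}$ to $N$ colors also has the form
(\ref{eq:S}). Here $\Omega$ consists of the nonempty subsets of $[N]$,
\begin{equation}\label{eq:W2}
W(\kappa) = \begin{cases}
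\prod_{v \in V} x^{\kappa(v)} & \text{if the sets $\kappa(v)$ are pairwise disjoint,}\\
0 & \text{otherwise,}
\end{cases}
\end{equation}
and $M(A,B) = \prod_{i \in [N] \setminus (A \cup B)}(1+x_i) - 1$. For
disjoint $A$ and $B$ we have
\[
M(A,B) = \theta(A)\,\theta(B)\prod_{i=1}^N(1+x_i) - 1,
\qquad \text{where } \theta(A) = \prod_{i \in A}(1+x_i)^{-1}.
\]
Thus Lemma~\ref{lem:alt}(2) applies whenever $W(\kappa) \neq 0$, and
Proposition~\ref{prop:switch} completes the proof.
\end{proof}

\subsection{A pair on $49$ vertices}
It remains to find a frame in which the two kinds of path give
different graphs. Take terminals $1,2,3,4$, together with twelve {\it
pair vertices} $[ij]$ indexed by the ordered pairs of distinct
terminals. Call three pair vertices a {\it face} if they have the form
$[ij],[jk],[ki]$, where $ijkl$ is an even permutation. A cyclic shift
of $i,j,k$ does not change this parity. There are four faces, and they
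partition the pair vertices:
\begin{gather*}
\{[12],[23],[31]\}, \qquad \{[21],[14],[42]\}, \\
\{[34],[41],[13]\}, \qquad \{[43],[32],[24]\}.
\end{gather*}
Let $S_4$ act on the pair vertices by $\pi[ij] = [\pi(i)\pi(j)]$. By
definition, even permutations send faces to faces, and odd
permutations do not.

Let $D$ be the graph on these $16$ vertices with the following edges:
\begin{enumerate}
\item twelve edges joining $[ij]$ to $i$;
\item six edges joining $[ij]$ to $[ji]$;
\item twelve edges which make each face a triangle.
\end{enumerate}
Then $D$ is a connected even frame. Put $G = D_{1234}$ and
$H = D_{2134}$.

\begin{lemma}\label{lem:noniso}
The graphs $G$ and $H$ are not isomorphic.
\end{lemma}
\begin{proof}
We first check that in both graphs the only triangles are the faces. A
pair vertex has only one terminal neighbor, and adjacent pair vertices
have different first entries. The terminals induce a path. So no
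triangle contains a terminal. Next, the edges of type (2) form a
matching. A triangle containing the edge from $[ij]$ to $[ji]$ would
therefore have two edges of type (3). This is impossible, since $[ij]$
and $[ji]$ lie in different faces.

An isomorphism $G \to H$ thus permutes the terminals, say by $\pi$,
and preserves the types (1), (2) and (3). The vertex $[ij]$ is the
only pair vertex adjacent to $i$ whose partner along an edge of type
(2) is adjacent to $j$. So it is sent to $\pi[ij]$. Faces are sent to
faces, and hence $\pi$ is even.

On the other hand, $\pi$ sends the path $1234$ to the path $2134$,
traversed in one of its two directions. Thus $\pi$ is $2134$ or
$4312$. Both are odd, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each of $G$ and $H$ has $16$ vertices and $30+3$ edges. Apply
Theorem~\ref{thm:four} together with Lemmas~\ref{lem:noniso} and
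\ref{lem:recover}.
\end{proof}

\subsection{Planar graphs of large girth}
\begin{theorem}\label{thm:planar}
For every $g \geq 3$ there are nonisomorphic connected planar graphs
$G_g$ and $H_g$, of girth at least $g$ and maximum degree eight, such
that $\Sp(G_g) \sim \Sp(H_g)$.
\end{theorem}
\begin{proof}
Start with the terminals and the pair vertices, and add the following
internally disjoint {\it connecting paths}. Join $[ij]$ to $i$ by a
path of length $g$, and to $j$ by a path of length $g+1$. Join any two
vertices of the same face by a path of length $g$. The result is a
connected even frame $D^g$. Put $G_g = D^g_{1234}$ and
$H_g = D^g_{2134}$. By Theorem~\ref{thm:four} we have
$\Sp(G_g) \sim \Sp(H_g)$.

To draw these graphs on the sphere, place the terminals at the
vertices of a tetrahedron, and draw the added path along its edges.
Draw the face $\{[ij],[jk],[ki]\}$ as a small triangle inside the
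facet with vertices $i,j,k$, with $[ij]$ near the middle of the side
from $i$ to $j$. The connecting paths can then be drawn inside the
facets without crossings. Every cycle contains a whole connecting
path, so the girth is at least $g$.

Terminals have degree seven or eight, pair vertices have degree four,
and all other vertices have degree two. An isomorphism $G_g \to H_g$
therefore permutes the terminals, say by $\pi$, and sends connecting
paths to connecting paths of the same length. Hence it sends $[ij]$ to
$\pi[ij]$ and faces to faces, so that $\pi$ is even. As in
Lemma~\ref{lem:noniso}, $\pi$ must be $2134$ or $4312$, which is a
contradiction.
\end{proof}

\subsection{Large equivalence classes}
\begin{theorem}\label{thm:many}
For every $m \geq 1$ there are $2^m$ pairwise nonisomorphic split
graphs on $63m+1$ vertices, with all stable vertices of degree two,
which are equivalent under $\sim$.
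\end{theorem}
\begin{proof}
Take a path $s_0,s_1,\ldots,s_m$ and disjoint graphs $B_1,\ldots,B_m$,
each a copy of one of the graphs $G$, $H$ of Lemma~\ref{lem:noniso}.
Join $s_t$ to each of the four terminals of $B_t$ by a path of length
two. This gives $2^m$ graphs, each with $21m+1$ vertices and $42m$
edges.

Deleting the three edges between the terminals of one $B_t$ leaves an
even frame of order four. By Theorem~\ref{thm:four}, we may exchange
$G$ and $H$ in position $t$ without changing the class of the split
graph. So all $2^m$ split graphs are equivalent.

The pair vertices are the vertices lying in triangles, and the
terminals are their remaining neighbors. Together these vertices
induce the disjoint union of the $B_t$. The vertex $s_0$ is the only
one of degree one, and $B_t$ is at distance $t+2$ from it. So an
isomorphism between two of our graphs restricts to an isomorphism in
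each position $t$. Lemmas~\ref{lem:noniso} and \ref{lem:recover}
finish the proof.
\end{proof}

\subsection{Stable vertices of other degrees}
Two is the smallest degree for which such examples exist.

\begin{corollary}\label{cor:degree}
The $U$-polynomial distinguishes the split graphs whose stable
vertices all have degree $d$ if and only if $d \leq 1$. For each
$d \geq 2$ this class contains nonisomorphic graphs $F \sim F'$.
\end{corollary}
\begin{proof}
Let $d \geq 2$, and write $F \vee K_j$ for the join of $F$ with a
clique on $j = d-2$ vertices. Fix a coloring of $K_j$ which uses color
$i$ exactly $m_i$ times. The sum over the colorings of $F$ in
$Z_{F \vee K_j}$ is then $Z_F$ with each $x_i$ replaced by
$x_i(1+y_i)^{m_i}$. Similarly, after fixing a proper set-valued
coloring of $K_j$, the remaining sum in $\Kr_{F \vee K_j}$ is $\Kr_F$
with the variables of the used colors set to zero.

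Take $G$ and $H$ as in Theorem~\ref{thm:main}. By (\ref{eq:FK}) and
Lemma~\ref{lem:Z}, it follows that
$\Sp(G) \vee K_j \sim \Sp(H) \vee K_j$. These are split graphs with
stable vertices of degree $d$. They are not isomorphic, because their
complements are those of $\Sp(G)$ and $\Sp(H)$ with $j$ isolated
vertices added.

Now let $d \leq 1$, and let $F$ be in the class, with $n$ vertices. We
may assume $n \geq 3$. Set every $y_i$ equal to $y$. By (\ref{eq:FK}),
the resulting specialization of $Z_F$ is determined by $U_F$. Its
coefficients of $x_1^n$ and of $x_1^{n-1}x_2$ are
\[
(1+y)^{|E(F)|} \qquad \text{and} \qquad
\sum_{v \in V(F)} (1+y)^{|E(F)|-\deg v}.
\]
So $U_F$ determines the degree sequence. If no vertex has degree at
least two, then $F$ has at most one edge, and the degree sequence
determines $F$. Otherwise the vertices of degree at least two form a
clique, and each vertex of degree one is attached to this clique.
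Again the degree sequence determines $F$.
\end{proof}

\begin{problem}
What is the smallest order of two nonisomorphic split graphs with
stable vertices of degree two and equal $U$-polynomials? By the
computation in \cite{KNSV} and Theorem~\ref{thm:main}, it lies between
$22$ and $49$.
\end{problem}

\section{Edge gadgets}\label{sec:gadgets}
One might hope to repair the encoding $G \mapsto \Sp(G)$ by putting a
more complicated graph on each edge. We show that this cannot work.

\begin{definition}
An {\it edge gadget} is a graph $\Gamma$ with two nonadjacent vertices
$s$ and $t$ which are exchanged by an automorphism. Let $G[\Gamma]$ be
obtained from $G$ by replacing every edge $uv$ with a new copy of
$\Gamma$, with $s$ and $t$ identified with $u$ and $v$. Let
$G\langle\Gamma\rangle$ be obtained from $G[\Gamma]$ by making $V(G)$
a clique.
\end{definition}

\begin{example}
If $\Gamma$ is a path of length two from $s$ to $t$, then $G[\Gamma]$
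is the subdivision of $G$, and $G\langle\Gamma\rangle = \Sp(G)$.
\end{example}

We now need frames of large order.

\begin{lemma}\label{lem:comb}
Let $k$ be a positive multiple of four. There is a connected even
frame $D$ of order $k$ such that $D_w \not\cong D_{w'}$ whenever $w$
is even and $w'$ is odd.
\end{lemma}
\begin{proof}
For each even $\sigma \in S_k$ take a new path
$u_{\sigma,1},\ldots,u_{\sigma,k}$, and join $u_{\sigma,i}$ to the
terminal $\sigma(i)$. This graph $D$ is connected. An even permutation
$\pi$ extends to the automorphism
$u_{\sigma,i} \mapsto u_{\pi\sigma,i}$.

Terminals have degree at least $k!/2 \geq 12$, and all other vertices
have degree at most three. Hence an isomorphism $D_w \to D_{w'}$
permutes the terminals, say by $\pi$, and permutes the new paths. Let
$w_0 = k \cdots 21$. It is a product of $k/2$ transpositions, so it is
even. The new path indexed by the identity is sent, in one direction
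or the other, to the path indexed by some even $\sigma$. Thus $\pi$ is
$\sigma$ or $\sigma w_0$, and so $\pi$ is even. The edges between
terminals show that $\pi w$ is $w'$ or $w'w_0$, and so $\pi$ is odd.
This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:gadget}
For every $e \geq 1$ there are nonisomorphic connected graphs $G$ and
$H$ such that
\[
\Ue_{G[\Gamma]} = \Ue_{H[\Gamma]} \qquad \text{and} \qquad
G\langle\Gamma\rangle \sim H\langle\Gamma\rangle
\]
for every edge gadget $\Gamma$ with at most $e$ vertices and at most
$e$ edges.
\end{theorem}
\begin{proof}
Put $r = 2^e$, and choose a multiple $k$ of four with $k > r^2+2$. Let
$D$ be the frame of Lemma~\ref{lem:comb}. Let $G = D_w$ and
$H = D_{w'}$, with $w$ even and $w'$ odd. Fix $\Gamma$ and $N$, and
let $V^\circ = V(\Gamma) \setminus \{s,t\}$.

Both $Z_{G[\Gamma]}$ and $Z_{G\langle\Gamma\rangle}$ have the form
(\ref{eq:S}) with $\Omega = [N]$, and likewise for $H$. In the first
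case $W(\kappa) = \prod_v x_{\kappa(v)}$, and in the second $W$ is
given by (\ref{eq:W1}). In both cases
\[
M(a,b) = \sum_{\lambda} \ \prod_{v \in V^\circ} x_{\lambda(v)}
\prod_{uv \in E(\Gamma)}
\bigl(1 + y_{\lambda(u)}\,\delta_{\lambda(u),\lambda(v)}\bigr),
\]
where the sum is over the maps $\lambda: V(\Gamma) \to [N]$ with
$\lambda(s) = a$ and $\lambda(t) = b$. This function is symmetric,
since an automorphism exchanges $s$ and $t$.

Let $a \neq b$, and expand the last product as a sum over
$A \subset E(\Gamma)$. If $A$ connects $s$ to $t$, then its
contribution is zero. Otherwise its contribution is a product over the
components of $(V(\Gamma),A)$, and has the form
$\phi_A(a)\psi_A(b)$. There are at most $r$ sets $A$. By parts (1) and
(3) of Lemma~\ref{lem:alt}, $\Alt_M$ vanishes on $\Omega^k$.
Proposition~\ref{prop:switch} and Lemma~\ref{lem:Z} give both
equalities of extended $U$-polynomials.

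Finally, $\Kr_{G\langle\Gamma\rangle}$ in $N$ colors has the form
(\ref{eq:S}) with $W$ given by (\ref{eq:W2}). Now $M(A,B)$ enumerates
the proper set-valued colorings of $V^\circ$ which are compatible with
the sets $A$ at $s$ and $B$ at $t$. We compute it by
inclusion-exclusion, as Pierson \cite{Pie} does for $\Kr$ itself.

For $R \subset V^\circ$, let $I(R;z)$ be the independence polynomial
of the subgraph induced on $R$. Let $R_s$ and $R_t$ be obtained from
$R$ by removing the neighbors of $s$ and of $t$ respectively. Suppose
that the vertices of $R$ may receive the empty set, and that the other
vertices of $V^\circ$ must receive it. Then the stable sets carrying
the different colors can be chosen independently. When $A$ and $B$ are
disjoint, each color occurs at no more than one of $s$ and $t$, and
therefore
\[
M(A,B) = \sum_{R \subset V^\circ} (-1)^{|V^\circ \setminus R|}
\prod_{i=1}^N I(R;x_i)
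\prod_{i \in A} \frac{I(R_s;x_i)}{I(R;x_i)}
\prod_{i \in B} \frac{I(R_t;x_i)}{I(R;x_i)} .
\]
This is a sum of at most $r$ terms of the form $\phi(A)\psi(B)$. So
Lemma~\ref{lem:alt}(3) applies whenever $W(\kappa) \neq 0$, and
Proposition~\ref{prop:switch} gives
$\Kr_{G\langle\Gamma\rangle} = \Kr_{H\langle\Gamma\rangle}$.
\end{proof}

\end{document}
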